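\documentclass[11pt,letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\bxi}{{\pmb\xi}}
\DeclareMathOperator{\Er}{Er}
\DeclareMathOperator{\diam}{diam}

\title{Empirical approximation of $L_p$ norms by monotone chaining}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 41A65; Secondary 60E15, 46B09}
\keywords{Marcinkiewicz discretization, empirical moments, Bernoulli processes, generic chaining}

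\begin{document}

\begin{abstract}
Dai, Kosov and Murasko bounded the uniform deviation of empirical $L_p$ moments, $p\ge2$, over an arbitrary class of functions in terms of Talagrand's functional $\gamma_{p,p_0}$ of the class. We give a short proof of their theorem for its full range of parameters. The idea is to chain along approximations that increase in every coordinate. The total cost of a coordinate is then a lower Riemann sum of a single integral, and the chaining functional of the set of $p$-th powers never has to be estimated.

The resulting bound is slightly better than the original: the logarithmic factor disappears for $p>2$, and the iterated logarithm disappears for $p=2$. We also give a direct derivation of the Marcinkiewicz discretization theorem under the $(p,\infty)$--Nikolskii inequality.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Marcinkiewicz discretization}
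Fix a probability space $(\Omega,\mathcal F,\mu)$, and write $B(\Omega)$ for the bounded measurable functions $\Omega\to\CC$. Throughout, $\bxi=(\xi^1,\dots,\xi^m)$ consists of independent random points of $\Omega$ whose laws average to $\mu$:
\begin{equation}\label{eq-law}
\frac1m\sum_{j=1}^m\PP[\xi^j\in E]=\mu(E),\qquad E\in\mathcal F.
\end{equation}
The points need not be identically distributed. For a class $F\subset B(\Omega)$ we study the error
\[
\Er_p(F,\bxi):=\sup_{f\in F}\biggl|\frac1m\sum_{j=1}^m|f(\xi^j)|^p-\|f\|_{L_p(\mu)}^p\biggr|.
\]
The basic example is the ball $X_N^p:=\{f\in X_N\colon\|f\|_{L_p(\mu)}\le1\}$ of an $N$-dimensional subspace $X_N\subset B(\Omega)$. Here the bound $\Er_p(X_N^p,\bxi)\le\varepsilon$ is the Marcinkiewicz inequality
\begin{equation}\label{eq-mz}
(1-\varepsilon)\|f\|_{L_p(\mu)}^p\le\frac1m\sum_{j=1}^m|f(\xi^j)|^p\le(1+\varepsilon)\|f\|_{L_p(\mu)}^p,\qquad f\in X_N.
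\end{equation}
One asks how large $m$ must be when $X_N$ satisfies the Nikolskii-type inequality
\[
\sup_{\omega\in\Omega}|f(\omega)|\le H^{1/p}\|f\|_{L_p(\mu)},\qquad f\in X_N,
\]
which is abbreviated as $X_N\in\mathrm{NI}_{p,\infty}(H)$.

\subsection{Prior work}
Three groups of results are relevant here.

\smallskip\noindent
\textbf{(i) Bounds with several logarithms.}
Gu\'edon and Rudelson \cite{GR} used majorizing measures to treat uniformly convex classes. For $p>2$, fixed $\varepsilon$ and $X_N\in\mathrm{NI}_{p,\infty}(H)$, Kosov \cite{Kos} obtained \eqref{eq-mz} with $m$ of order $H(\log H)^p$. Dai and Temlyakov \cite{DT} lowered the exponent to $\min\{p,3\}$.

\smallskip\noindent
\textbf{(ii) Arbitrary classes.}
The main theorem of Dai, Kosov and Murasko \cite[Theorem~3.1]{DKM1} bounds $\Er_p(F,\bxi)$, for $p\ge 2$ and any class $F$ containing $0$, by a chaining functional of $F$. From it they deduce \cite[Theorem~1.1]{DKM1} that, for $p>2$, $H\ge16$, $\lambda\ge e$ and $\varepsilon\in(0,\frac12]$, the condition
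\begin{equation}\label{eq-old-m}
m\ge(\lambda\varepsilon^{-1}\log\varepsilon^{-1})^pH\log H\,(\log\log H)^{p-1}
\end{equation}
gives \eqref{eq-mz} with probability at least $1-2e^{-c(p)\lambda}$. The difficult part of their work is an estimate for the functional $\gamma_{p,1}$ of a set of $p$-th powers. It uses van Handel's contraction principle \cite{vH}, interpolation $K$-functionals, a local entropy estimate and a growth condition \cite[Sections~8 and~9]{DKM1}. We know of no other proof of the general theorem.

\smallskip\noindent
\textbf{(iii) Sharp bounds for subspaces.}
For i.i.d.\ points and $p>2$, the same authors \cite{DKM2} later showed that $m\ge C(p)H(\varepsilon^{-p}+\varepsilon^{-2}\log 2N)$ suffices, which is essentially optimal. That proof combines the chaining estimates of \cite{Kos} with a theorem of Cobos on entropy numbers, entropy duality and Lewis's change of density. It requires a $p$-convex index set, so it does not give the general theorem. For subspaces and $p<2$, see \cite{DK}.

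\subsection{The main result on Marcinkiewicz discretization}
Our purpose is to give a short proof of the general theorem in (ii). It is stated, in a slightly stronger form, as Theorem~\ref{Th-main}. For subspaces it yields the following.

\begin{theorem}\label{Th-Nik}
For each $2<p<\infty$ there is $c=c(p)>0$ with the following property. Let $X_N\in\mathrm{NI}_{p,\infty}(H)$ with $H\ge16$, let $\lambda>0$ and $\varepsilon\in(0,\frac12]$, and let $\bxi$ satisfy \eqref{eq-law}. If
\begin{equation}\label{eq-new-m}
m\ge(\lambda/\varepsilon)^pH\log(H/\varepsilon),
\end{equation}
then \eqref{eq-mz} holds with probability at least $1-2e^{-c\lambda}$.
\end{theorem}

In this range $\log\log H>1$ and $\log(H/\varepsilon)\le(2\log\varepsilon^{-1})^p\log H$. Hence \eqref{eq-old-m} implies \eqref{eq-new-m} with $\lambda/2$ in place of $\lambda$, and Theorem~\ref{Th-Nik} contains \cite[Theorem~1.1]{DKM1}. For i.i.d.\ points the iterated logarithm was first removed in \cite{DKM2}, and the result there is sharper than Theorem~\ref{Th-Nik}. In that case only the proof is new.

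\subsection{Notation}
We write $r'$ for the exponent conjugate to $r$. Given $1<p_0\le p$, the exponent $p_1\in(p_0,\infty]$ is always defined by
\[
\frac1{p_1}=\frac1{p_0}-\frac1p .
\]
The coordinates of $z\in\CC^m$ are $z(j)$, and $\|z\|_r$ is its $\ell_r^m$ norm. Moduli, powers, minima and inequalities of vectors are taken coordinatewise. We put $f(\bxi):=(f(\xi^j))_{j\le m}$, $F(\bxi):=\{f(\bxi)\colon f\in F\}$ and $\|f\|_{L_r(\bxi)}:=m^{-1/r}\|f(\bxi)\|_r$. The vector $\zeta=(\zeta_1,\dots,\zeta_m)$ consists of independent uniform signs, independent of $\bxi$. For $0<b\le1$ we set
\[
\Lambda(b):=\begin{cases}1,&p>2,\\ \log(e/b),&p=2.\end{cases}
\]
Thus $\Lambda\ge1$, and $b\Lambda(b)$ increases from $0$ to $1$ on $(0,1]$. The letters $C,c$, with or without subscripts, stand for positive constants that depend on $p$ only. As is customary, suprema over function classes are assumed measurable; one may think of the classes as countable.

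\subsection{Organization of the paper}
Section~\ref{sec-abstract} states the general theorem and the estimate for Bernoulli processes behind it. Section~\ref{sec-prelim} recalls some standard facts. Assuming the Bernoulli estimate, we prove Theorem~\ref{Th-main} in Section~\ref{sec-main} and Theorem~\ref{Th-Nik} in Section~\ref{sec-Nik}. The Bernoulli estimate is proved in Section~\ref{sec-key}, which can be read directly after Section~\ref{sec-prelim}.

\section{The main abstract results}\label{sec-abstract}

\subsection{The estimate for an arbitrary class}
With $\gamma_{p,p_0}$ as in Definition~\ref{def-gamma}, put
\[
\gamma_{p,p_0}\bigl(F,\|\cdot\|_{L_{p_1}(\bxi)}\bigr):=m^{-1/p_1}\gamma_{p,p_0}\bigl(F(\bxi),\|\cdot\|_{p_1}\bigr).
\]

\begin{theorem}\label{Th-main}
Let $2\le p<\infty$, $p_0\in(1,p]$, $1\le q<\infty$, $H>0$ and $m_0\in\NN$, and let $\bxi$ satisfy \eqref{eq-law}. Suppose that $0\in F\subset B(\Omega)$ and
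\begin{align}
\Bigl(\EE\Bigl[\sup_{f\in F}\|f\|_{L_\infty(\bxi)}^{p-p_0}\cdot\sup_{g\in F}\|g\|_{L_{p_1}(\bxi)}^{p_0}\Bigr]^q\Bigr)^{1/q}&\le H^{p_0/p},\label{eq-H1}\\
\EE\Bigl[\sup_{f\in F}\|f\|_{L_\infty(\bxi)}^{p-p_0}\cdot\gamma_{p,p_0}\bigl(F,\|\cdot\|_{L_{p_1}(\bxi)}\bigr)^{p_0}\Bigr]&\le(Hm_0)^{p_0/p}.\label{eq-H2}
\end{align}
Assume that $m\ge Hm_0$, and set
\[
\beta:=\Bigl(\frac{Hm_0}m\Bigr)^{1/p},\qquad
\Theta:=\beta\,\Lambda(\beta)^{1/p_0'}\Bigl(1+\sup_{f\in F}\|f\|_{L_p(\mu)}^p\Bigr).
\]
Then, with $C=C(p)$,
\begin{equation}\label{eq-moment}
\bigl(\EE\Er_p(F,\bxi)^q\bigr)^{1/q}\le\frac{Cq}{1+\log q}\,\Theta .
\end{equation}
If \eqref{eq-H1} holds for every $q\ge1$, then also
\begin{equation}\label{eq-tail}
\PP\bigl[\Er_p(F,\bxi)>C\Theta t\bigr]\le\exp\Bigl(-\frac{t\log t}e\Bigr),\qquad t\ge e.
\end{equation}
\end{theorem}

\begin{remark}
Theorem~3.1 of \cite{DKM1} has the same hypotheses \eqref{eq-H1} and \eqref{eq-H2}. It assumes that
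\[
m\ge\max\bigl\{16m_0,\ e\bigl(e\log\log\tfrac m{m_0}\bigr)^{p/p_0'}Hm_0\bigr\},
\]
and it asserts \eqref{eq-moment} and \eqref{eq-tail} with $\log\log\frac m{m_0}+\log\frac m{Hm_0}$ in place of $\Lambda(\beta)$. This assumption forces $\log\log\frac m{m_0}>1$ and $m\ge Hm_0$. Since $\Lambda(\beta)\le1+\log\frac m{Hm_0}$, Theorem~\ref{Th-main} implies that theorem in full.
\end{remark}

\subsection{The Bernoulli process of $p$-th powers}
After symmetrization, Theorem~\ref{Th-main} reduces to the following statement about a fixed set of vectors.

\begin{theorem}\label{Th-key}
Let $2\le p<\infty$ and $p_0\in(1,p]$. For a bounded set $G\subset\CC^m$ containing $0$, put
\[
U:=\sup_{z\in G}\|z\|_p^p,\qquad
V:=\sup_{z\in G}\|z\|_\infty^{p-p_0}\cdot\gamma_{p,p_0}(G,\|\cdot\|_{p_1})^{p_0}.
\]
Then, for every $b\in(0,1]$,
\begin{equation}\label{eq-key}
\EE\sup_{z\in G}\Bigl|\sum_{j=1}^m\zeta_j|z(j)|^p\Bigr|\le C(p)\bigl(b\Lambda(b)\,U+b^{1-p_0}V\bigr).
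\end{equation}
\end{theorem}

This takes the place of the bound for $\gamma_{p,1}$ in \cite[Theorem~3.2]{DKM1}, which we neither use nor reprove.

\subsection{The method and its sources}
To prove Theorem~\ref{Th-key} we keep the partitions of $G$ that the hypothesis supplies, and change only the approximating vectors. If $p_0=p$, we approximate $|z|$ by the coordinatewise minimum of the moduli over the cell containing $z$. The links of this chain are nonnegative and add up to $|z|^p$, so the mass of a coordinate is shared among the levels instead of being charged at each of them. This observation is Lemma~\ref{lem-mono}, and it settles the case $p_0=p$ at once. If $p_0<p$, we use ordinary chaining on the coarse levels and obtain an increasing chain on the fine levels by clipping. No entropy numbers occur.

Besides the symmetrization, Khintchine and Clarkson inequalities, we quote one result, the moment inequality in Lemma~\ref{lem-Tal}. As in \cite{DKM1}, it serves only to pass from $q=1$ to $q>1$.

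Several ingredients come from earlier work. Chaining along envelopes of cells, with truncated links, is the method of Ossiander's bracketing theorem \cite{Oss}. Paying for the fine links by a small relative error in $\ell_1$ goes back to Bourgain, Lindenstrauss and Milman \cite{BLM}, and it underlies the restricted isometry bounds in \cite{Bou,HR,BDJR}. Lemma~\ref{lem-clip} is a variant of the truncation used in Talagrand's decomposition theorems \cite{Tal}. The deduction in Section~\ref{sec-main} follows the outline of \cite[Section~5]{DKM1}, with a single parameter left to choose.

\section{Preliminaries: chaining functionals and Bernoulli sums}\label{sec-prelim}

\subsection{The chaining functional}

\begin{definition}\label{def-gamma}
A sequence $(\cA_n)_{n\ge0}$ of partitions of a set $G$ is \emph{admissible} if $\cA_0=\{G\}$, each $\cA_{n+1}$ refines $\cA_n$, and $|\cA_n|\le2^{2^n}$. The cell of $\cA_n$ containing $z$ is denoted by $\cA_n(z)$. For a subset $G$ of a normed space,
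\[
\gamma_{p,p_0}(G,\|\cdot\|)^{p_0}:=\inf\,\sup_{z\in G}\sum_{n\ge0}\bigl[2^{n/p}\diam(\cA_n(z),\|\cdot\|)\bigr]^{p_0},
\]
with the infimum over all admissible sequences.
\end{definition}

\subsection{Bernoulli sums}
Following Lata{\l}a and Mendelson (see \cite{LaT}), we measure the $n$-th link of a chain by a moment of order comparable to $2^n$. For $v\in\RR^m$ and $n\ge0$, define the norm
\[
\|v\|_{(n)}:=\bigl(\EE|\langle\zeta,v\rangle|^{2^{n+2}}\bigr)^{1/2^{n+2}}.
\]
The next two lemmas are the usual $\ell_1+\ell_2$ splitting (see \cite{MS}) and the usual union bound.

\begin{lemma}\label{lem-split}
For $v\in\RR^m$, $t>0$ and $1\le\sigma\le2$,
\begin{align}
\|v\|_{(n)}&\le2^nt+\sum_{j=1}^m\min\{|v(j)|,\,v(j)^2/t\},\label{eq-split}\\
\|v\|_{(n)}&\le2\cdot2^{n(1-1/\sigma)}\|v\|_\sigma.\label{eq-sigma}
\end{align}
\end{lemma}

\begin{proof}
Bound the large coordinates trivially and the others by Khintchine's inequality:
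\[
\|v\|_{(n)}\le\sum_{|v(j)|>t}|v(j)|+2\Bigl(2^n\sum_{|v(j)|\le t}v(j)^2\Bigr)^{1/2}.
\]
Now $2\sqrt{AB}\le At+B/t$ gives \eqref{eq-split}. For \eqref{eq-sigma}, use $\min\{u,u^2/t\}\le u^\sigma t^{1-\sigma}$ and take $t=2^{-n/\sigma}\|v\|_\sigma$.
\end{proof}

\begin{lemma}\label{lem-union}
Let $G$ be a finite set, and let $w=r+\sum_{n\ge0}v_n$ be a finite sum of maps $G\to\RR^m$, where $v_n$ takes at most $2^{2^{n+1}}$ values. Then
\[
\EE\max_{z\in G}|\langle\zeta,w(z)\rangle|\le3\max_{z\in G}\Bigl(\|r(z)\|_1+\sum_{n\ge0}\|v_n(z)\|_{(n)}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $Z$ be the largest of the ratios $|\langle\zeta,v_n(z)\rangle|/\|v_n(z)\|_{(n)}$, with $0/0:=0$. For $u\ge2$, Markov's inequality gives
\[
\PP[Z>u]\le\sum_{n\ge0}2^{2^{n+1}}u^{-2^{n+2}}\le8u^{-4},
\]
so $\EE Z\le3$. Finally, $|\langle\zeta,w(z)\rangle|\le\|r(z)\|_1+Z\sum_n\|v_n(z)\|_{(n)}$.
\end{proof}

\subsection{Higher moments}

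\begin{lemma}[{Talagrand \cite[Theorem~1]{Tal89}}]\label{lem-Tal}
There is an absolute constant $K$ such that, for independent integrable centered random elements $\varphi_1,\dots,\varphi_m$ of a Banach space and all $q\ge1$,
\[
\Bigl(\EE\Bigl\|\sum_j\varphi_j\Bigr\|^q\Bigr)^{1/q}\le\frac{Kq}{1+\log q}\Bigl(\EE\Bigl\|\sum_j\varphi_j\Bigr\|+\bigl(\EE\max_j\|\varphi_j\|^q\bigr)^{1/q}\Bigr).
\]
\end{lemma}

\section{Proof of Theorem \ref{Th-main}}\label{sec-main}

In this section we assume Theorem~\ref{Th-key}. Write
\[
\Er:=\Er_p(F,\bxi),\qquad S:=\sup_{f\in F}\|f\|_{L_p(\mu)}^p,\qquad M:=\sup_{f\in F}\|f\|_{L_\infty(\bxi)}.
\]
Since $\|g\|_{L_\infty(\bxi)}^{p_0}\le m^{1-p_0/p}\|g\|_{L_{p_1}(\bxi)}^{p_0}$ and $\beta\le1$, condition \eqref{eq-H1} gives
\begin{equation}\label{eq-envelope}
\frac1m(\EE M^{pq})^{1/q}\le(H/m)^{p_0/p}\le\beta.
\end{equation}
In particular, $S\le\EE M^p$ and $\EE\Er\le2\EE M^p$ are finite. By \eqref{eq-law}, we have $\Er=\|\sum_j\varphi_j\|$, where the norm is the supremum over $F$ and
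\[
\varphi_j(f):=\frac1m\bigl(|f(\xi^j)|^p-\EE|f(\xi^j)|^p\bigr).
\]

\subsection{Step 1: The expectation}
The symmetrization inequality \cite[Lemma~6.3]{LT} states that
\[
\EE\Er\le\frac2m\,\EE\sup_{f\in F}\Bigl|\sum_{j=1}^m\zeta_j|f(\xi^j)|^p\Bigr|.
\]
Condition on $\bxi$ and apply Theorem~\ref{Th-key} to $G=F(\bxi)$, which is bounded almost surely. Here $U\le m(S+\Er)$, and $\EE V\le m\beta^{p_0}$ by \eqref{eq-H2}. Therefore
\begin{equation}\label{eq-self}
\EE\Er\le C_1b\Lambda(b)(S+\EE\Er)+C_1b^{1-p_0}\beta^{p_0},\qquad0<b\le1.
\end{equation}
Fix $c\in(0,1)$ with $C_1c\Lambda(c)\le\frac12$, and take $b:=c\beta\Lambda(\beta)^{-1/p_0}$. As $b\le c$, the term $\EE\Er$ on the right of \eqref{eq-self} can be absorbed on the left. As $\Lambda(b)\le(2+\log\frac1c)\Lambda(\beta)$, both $b\Lambda(b)$ and $b^{1-p_0}\beta^{p_0}$ are at most $C\beta\Lambda(\beta)^{1/p_0'}$. Hence $\EE\Er\le C\Theta$.

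\subsection{Step 2: Moments and tails}
We have $\max_j\|\varphi_j\|\le(M^p+\EE M^p)/m$, so \eqref{eq-envelope} gives $(\EE\max_j\|\varphi_j\|^q)^{1/q}\le2\beta\le2\Theta$. Lemma~\ref{lem-Tal} and Step~1 now yield \eqref{eq-moment}.

For $t\ge e$, take $q:=(t\log t)/e\ge1$. Then $1+\log q\ge\log t$, so \eqref{eq-moment} gives $(\EE\Er^q)^{1/q}\le C\Theta t/e$. By Markov's inequality, $\PP[\Er>C\Theta t]\le e^{-q}$, which is \eqref{eq-tail}. \qed

\section{Proof of Theorem \ref{Th-Nik}}\label{sec-Nik}

We need to bound the chaining functional of $X_N^p$. The bound below is known: it follows from \cite[Theorem~4.1.4 and Lemma~16.5.4]{Tal}, as explained in \cite[Section~6]{DKM1}. We give a direct construction, which treats real and complex spaces together. Measuring progress by the least norm on a set is Talagrand's idea \cite{Tal94}. The counting is that of the perceptron mistake bound, with one potential serving for all scales; see Burstein, Iosevich and Krause \cite{BIK} for a closely related argument.

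\begin{lemma}\label{lem-ball}
If $2\le p<\infty$ and $X_N\in\mathrm{NI}_{p,\infty}(H)$, then for every $\bxi\in\Omega^m$,
\[
\gamma_{p,p}\bigl(X_N^p,\|\cdot\|_{L_\infty(\bxi)}\bigr)^p\le C_2H\log(4m+1).
\]
\end{lemma}

\begin{proof}
Write $\|\cdot\|$ for the norm of $L_p(\mu)$, and measure diameters in $L_\infty(\bxi)$. It suffices to partition $X_N^p$, since a choice of preimages transfers the partitions to $X_N^p(\bxi)$. Let $\phi_1,\dots,\phi_{4m}$ be the real-linear functionals $\pm\operatorname{Re}f(\xi^j)$, $\pm\operatorname{Im}f(\xi^j)$. They satisfy $\phi_i(f)\le H^{1/p}\|f\|$.

We construct successively finer partitions $\cE_k$ of $X_N^p$ into at most $(4m+1)^k$ convex cells. Each cell carries a label $d>0$ and has diameter at most $6d$. Start with $\cE_0=\{X_N^p\}$ and the label $H^{1/p}$. Given $E\in\cE_k$ with label $d$, let $g$ be the element of least norm in the closure of $E$. For $1\le i\le4m$, let $E_i$ consist of those $f\in E$ for which $i$ is the first index with $\phi_i(f-g)>d$, and let $E_0$ be the rest of $E$. These sets are convex, and $\diam E_0\le2\sqrt2\,d\le 3d$. Give $E_0$ the label $d/2$ and the other sets the label $d$. The nonempty sets so obtained form $\cE_{k+1}$.

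Fix $f\in X_N^p$, and let $d_k$ and $g_k$ be the label and the least-norm element attached to its cell in $\cE_k$. By convexity, $\|(g_k+g_{k+1})/2\|\ge\|g_k\|$. Clarkson's inequality $\|\frac{u+v}2\|^p+\|\frac{u-v}2\|^p\le\frac12(\|u\|^p+\|v\|^p)$ therefore gives
\[
\|g_{k+1}-g_k\|^p\le2^{p-1}\bigl(\|g_{k+1}\|^p-\|g_k\|^p\bigr).
\]
If $d_{k+1}=d_k$, then $\phi_i(g_{k+1}-g_k)\ge d_k$ for some $i$, and so $d_k^p\le H\|g_{k+1}-g_k\|^p$. By telescoping, these indices contribute at most $2^{p-1}H$ to $\sum_kd_k^p$. At each remaining index the label is halved, so those indices contribute at most $2H$. Thus $\sum_kd_k^p\le2^pH$.

With $D:=\log_2(4m+1)>1$, the sequence $\cA_n:=\cE_{\lfloor2^n/D\rfloor}$ is admissible. Since $(d_k)$ is nonincreasing,
\[
\sum_{n\ge0}2^n\bigl(\diam\cA_n(f)\bigr)^p\le2\cdot6^p\int_0^\infty d_{\lfloor t/D\rfloor}^{\,p}\,dt=2\cdot6^pD\sum_{k\ge0}d_k^p\le2\cdot12^pDH.\qedhere
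\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th-Nik}]
We may assume that $\lambda\ge\lambda_0$ for a large $\lambda_0=\lambda_0(p)$, because for smaller $\lambda$ the claim is vacuous once $c\le(\log2)/\lambda_0$. By Lemma~\ref{lem-ball}, where we take $C_2\ge1$, the class $F=X_N^p$ satisfies \eqref{eq-H1} and \eqref{eq-H2} for all $q$, with $p_0=p$, $m_0=1$ and $C_2H\log(4m+1)$ in place of $H$.

Let $m_*$ be the right-hand side of \eqref{eq-new-m}. Then $\log(4m_*+1)\le C\log\lambda\cdot\log(H/\varepsilon)$. Since $u^{-1}\log(4u+1)$ decreases,
\[
\beta=\Bigl(\frac{C_2H\log(4m+1)}m\Bigr)^{1/p}\le\frac{C\varepsilon\log\lambda}\lambda .
\]
For large $\lambda_0$ we have $\beta\le1$, so Theorem~\ref{Th-main} applies, with $\Theta\le2\beta$. Choose $c_1$ so small that $t:=c_1\lambda/\log\lambda$ satisfies $C\Theta t\le\varepsilon$, where $C$ is the constant in \eqref{eq-tail}. For large $\lambda_0$ we also have $t\ge\sqrt\lambda\ge e$, and hence $t\log t\ge c_1\lambda/2$. Now \eqref{eq-tail} gives $\PP[\Er_p(X_N^p,\bxi)>\varepsilon]\le e^{-c\lambda}$.
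\end{proof}

\section{Proof of Theorem \ref{Th-key}}\label{sec-key}

\subsection{Key lemmas}
The first lemma bounds the total cost of an increasing chain.

\begin{lemma}\label{lem-mono}
Let $k\ge0$, and let $0\le a_k\le a_{k+1}\le\dots\le y$ be vectors in $\RR^m$ with $\|y-a_n\|_\infty\le\eta_n$ for $n\ge k$. Then, for every $b\in(0,1]$,
\[
\sum_{n\ge k}\|a_{n+1}^p-a_n^p\|_{(n)}\le b^{1-p}\sum_{n\ge k}2^n\eta_n^p+Cb\Lambda(b)\|y\|_p^p.
\]
\end{lemma}

\begin{proof}
Put $v_n:=a_{n+1}^p-a_n^p\ge0$. If $\eta_n=0$, then $v_n=0$. To every other $v_n$ we apply \eqref{eq-split} with $t_n:=b^{1-p}\eta_n^p$. The terms $2^nt_n$ produce the sum on the right, and it remains to add up the minima.

Fix a coordinate $j$ with $y(j)>0$; the other coordinates contribute nothing. The relative errors $s_n:=1-a_n(j)/y(j)$ form a nonincreasing sequence in $[0,1]$, and
\[
v_n(j)\le p\,y(j)^p(s_n-s_{n+1}),\qquad\eta_n\ge y(j)s_n .
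\]
If $v_n(j)>0$, these inequalities give $v_n(j)/t_n\le p(b/s_n)^{p-1}$, and hence
\[
\min\Bigl\{v_n(j),\frac{v_n(j)^2}{t_n}\Bigr\}\le p^2y(j)^p(s_n-s_{n+1})\min\Bigl\{1,\frac b{s_n}\Bigr\}^{p-1}
\le p^2y(j)^p\int_{s_{n+1}}^{s_n}\min\Bigl\{1,\frac bs\Bigr\}^{p-1}ds.
\]
The intervals of integration do not overlap. The integral over $[0,1]$ equals $b\log(e/b)$ if $p=2$, and it is at most $\frac{p-1}{p-2}\,b$ if $p>2$. Summing over $n$ and then over $j$ finishes the proof.
\end{proof}

The second lemma is needed only when $p_0<p$. It turns approximations in $\ell_{p_1}$ into increasing approximations in $\ell_\infty$, at the price of moving the target slightly.

\begin{lemma}\label{lem-clip}
Let $p_0<p$ and $k\ge0$. Let $x,\pi_n\in[0,1]^m$ and $\eta_n\ge0$ satisfy $\|x-\pi_n\|_{p_1}\le2^{n/p_1}\eta_n$ for $n\ge k$, with $\eta_n=0$ for large $n$. Denote by $P_n$ the coordinatewise nearest-point map onto the box
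\[
Q_n:=\{u\in[0,1]^m\colon\|u-\pi_n\|_\infty\le\eta_n\},
\]
and set $a_n:=P_kP_{k+1}\cdots P_n(0)$. Then $0\le a_k\le a_{k+1}\le\cdots$, this sequence is eventually equal to some $y\in[0,1]^m$, and
\[
\|a_k-\pi_k\|_\infty\le\eta_k,\qquad\|y-a_n\|_\infty\le2\eta_n,\qquad\|x-y\|_{p_0}^{p_0}\le\sum_{n\ge k}2^n\eta_n^{p_0}.
\]
\end{lemma}

\begin{proof}
The maps $P_n$ preserve order and are $1$-Lipschitz in $\ell_\infty$. Since $P_{n+1}(0)\ge0$, we get $a_{n+1}\ge a_n$. For large $n$ we have $Q_n=\{x\}$, so $a_n=P_k\cdots P_n(x)$ no longer depends on $n$; this vector is $y$. The first inequality holds because $a_k\in Q_k$. The second holds because $a_n$ and $y$ both lie in $P_k\cdots P_{n-1}(Q_n)$.

For the third, put $e_j:=\max_{n\ge k}(|x(j)-\pi_n(j)|-\eta_n)_+$ and $I_j:=[x(j)-e_j,x(j)+e_j]$. The $j$-th side of every $Q_n$ meets $I_j$, so the nearest-point map onto that side sends $I_j$ into itself. Hence $y(j)\in I_j$. By Chebyshev's inequality, the set $J_n:=\{j\colon|x(j)-\pi_n(j)|>\eta_n\}$ has at most $2^n$ elements. H\"older's inequality now gives
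\[
\|x-y\|_{p_0}^{p_0}\le\sum_{n\ge k}\sum_{j\in J_n}|x(j)-\pi_n(j)|^{p_0}\le\sum_{n\ge k}|J_n|^{1-p_0/p_1}\|x-\pi_n\|_{p_1}^{p_0}\le\sum_{n\ge k}2^n\eta_n^{p_0}.\qedhere
\]
\end{proof}

\subsection{Reduction to finite sets}
The left-hand side of \eqref{eq-key} is the supremum of the same expression over the finite subsets of $G$ containing $0$, and passing to a subset does not increase $U$ or $V$. Both sides are homogeneous of degree $p$. We may therefore assume that $G$ is finite and $\max_{z\in G}\|z\|_\infty=1$.

The infimum in Definition~\ref{def-gamma} is then attained by a sequence $(\cA_n)$ that consists of singletons for large $n$. We fix this sequence and put $\delta_n:=\diam(\cA_n(z),\|\cdot\|_{p_1})$, suppressing the dependence on $z$ here and below. Thus
\begin{equation}\label{eq-V}
\sum_{n\ge0}(2^{n/p}\delta_n)^{p_0}\le V,\qquad z\in G.
\end{equation}

\subsection{The case \texorpdfstring{$p_0=p$}{p0=p}}
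Here $p_1=\infty$. Define
\[
a_n:=\min_{z'\in\cA_n(z)}|z'|.
\]
Then $0=a_0\le a_1\le\cdots$, we have $a_n=|z|$ for large $n$, and $\||z|-a_n\|_\infty\le\delta_n$. In the finite sum $|z|^p=\sum_{n\ge0}(a_{n+1}^p-a_n^p)$, the $n$-th term depends only on $\cA_{n+1}(z)$. Lemmas~\ref{lem-union} and~\ref{lem-mono}, together with \eqref{eq-V}, give \eqref{eq-key}. This is the only case used for Theorem~\ref{Th-Nik}.

\subsection{The case \texorpdfstring{$p_0<p$}{p0<p}}
Write $\Lambda:=\Lambda(b)$ and $W:=\Lambda U+b^{-p_0}V$. Our goal is the bound $CbW$. Note that
\begin{equation}\label{eq-W}
1\le U\le W/\Lambda,\qquad V\le b^{p_0}W\le W/\Lambda .
\end{equation}
Let $n_0\le n_1$ be the least nonnegative integers with $2^{n_0}\ge b^pW$ and $2^{n_1}\ge W$. Then $2^{n_1}\le2W$.

\medskip\noindent
\textbf{Step 1 (The chain).}
Choose a point in each cell of each $\cA_n$, taking $0$ for $\cA_0$. For $z\in G$, let $x:=|z|$, and let $\pi_n$ be the modulus of the point chosen in $\cA_n(z)$. Then $\|x-\pi_n\|_{p_1}\le\delta_n$ and $\|\pi_{n+1}-\pi_n\|_{p_1}\le\delta_n$. With $\eta_n:=2^{-n/p_1}\delta_n$, inequalities \eqref{eq-V} and \eqref{eq-W} give
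\begin{equation}\label{eq-eta}
\sum_{n\ge0}2^n\eta_n^{p_0}\le V\le b^{p_0}W,\qquad\text{and hence}\qquad\eta_n\le b\quad\text{for }n\ge n_1.
\end{equation}
Let $a_n$ and $y$ be given by Lemma~\ref{lem-clip} with $k=n_1$. By its definition, $a_n$ depends only on $\cA_n(z)$. We decompose
\begin{equation}\label{eq-chain}
x^p=\pi_{n_0}^p+\sum_{n_0\le n<n_1}(\pi_{n+1}^p-\pi_n^p)+(a_{n_1}^p-\pi_{n_1}^p)+\sum_{n\ge n_1}(a_{n+1}^p-a_n^p)+(x^p-y^p).
\end{equation}
Apply Lemma~\ref{lem-union} with $r=x^p-y^p$, counting the first term at level $n_0$ and the third at level $n_1$. It remains to show, for each $z$, that each of the five parts contributes at most $CbW$.

\medskip\noindent
\textbf{Step 2 (Differences of powers).}
Since $|x-y|\le1$, Lemma~\ref{lem-clip} gives $\|x-y\|_p^p\le\|x-y\|_{p_0}^{p_0}\le V$. By \eqref{eq-W}, the vectors $x$, $\pi_n$, $y$ and $a_n\le y$ therefore all lie in the set $\{u\in[0,1]^m\colon\|u\|_p^p\le2^pW/\Lambda\}$. For $u,v$ in this set,
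\begin{equation}\label{eq-holder}
\|u^p-v^p\|_\sigma\le C(W/\Lambda)^\tau\|u-v\|_\rho\qquad\text{if }1\le\sigma\le\rho\le\infty\text{ and }\tau:=\frac1\sigma-\frac1\rho\le\frac1{p'}.
\end{equation}
Indeed, $p\tau\le p-1$ implies $|u^p-v^p|\le p\max\{u,v\}^{p\tau}|u-v|$, and H\"older's inequality applies.

\medskip\noindent
\textbf{Step 3 (The five parts).}
For the increasing chain, Lemma~\ref{lem-mono} (with $2\eta_n$ in place of $\eta_n$) and \eqref{eq-eta} give
\[
\sum_{n\ge n_1}\|a_{n+1}^p-a_n^p\|_{(n)}\le2^pb^{1-p}\,b^{p-p_0}V+Cb\Lambda\|y\|_p^p\le CbW.
\]
For the remainder, \eqref{eq-holder} with $\sigma=1$ and $\rho=p_0$ gives
\[
\|x^p-y^p\|_1\le CW^{1/p_0'}V^{1/p_0}\le CbW.
\]
The first term of \eqref{eq-chain} vanishes if $n_0=0$, and otherwise $2^{n_0}\le2b^pW$. In the latter case, \eqref{eq-sigma} and \eqref{eq-holder} with $\sigma=p'$ and $\rho=\infty$ give
\[
\|\pi_{n_0}^p\|_{(n_0)}\le C2^{n_0/p}W^{1/p'}\le CbW.
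\]
The same exponents handle the third term:
\[
\|a_{n_1}^p-\pi_{n_1}^p\|_{(n_1)}\le C2^{n_1/p}W^{1/p'}\eta_{n_1}\le CbW.
\]

Finally, for the levels $n_0\le n<n_1$ we take $\sigma=\min\{2,p_1\}$ and $\rho=p_1$. Put
\[
\kappa:=1-\frac1\sigma-\frac1p=\min\Bigl\{\frac12-\frac1p,\ \frac1{p_0'}\Bigr\},
\]
so that $\tau=1/p_0'-\kappa\le1/p'$. Note that $\Lambda^\kappa=1$, because $\kappa=0$ if $p=2$ and $\Lambda=1$ if $p>2$. Hence \eqref{eq-sigma} and \eqref{eq-holder} give
\[
\|\pi_{n+1}^p-\pi_n^p\|_{(n)}\le C(W/\Lambda)^{1/p_0'}\cdot2^{n/p}\delta_n\cdot(2^n/W)^\kappa .
\]
Moreover, $\sum_{n_0\le n<n_1}(2^n/W)^{\kappa p_0'}\le C\Lambda$. Indeed, for $p=2$ this sum equals $n_1-n_0\le1+2\log_2(1/b)$. For $p>2$ it is a geometric sum with terms at most $1$, and $\kappa p_0'\ge\frac12-\frac1p$. By H\"older's inequality, \eqref{eq-V} and \eqref{eq-W},
\[
\sum_{n_0\le n<n_1}\|\pi_{n+1}^p-\pi_n^p\|_{(n)}\le C(W/\Lambda)^{1/p_0'}\,V^{1/p_0}\,\Lambda^{1/p_0'}\le CbW.
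\]
None of the constants depends on $p_0$, and Theorem~\ref{Th-key} is proved. \qed

\end{document}
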